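\documentclass[reqno,oneside]{amsart}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Normal}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\step}[1]{\par\medskip\noindent{\sc #1.}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Where the chaos stops for the Ising model on regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study increasing propagation of chaos for the ferromagnetic Ising model on a $d$-regular graph with $N$ vertices, where $d\to\infty$ arbitrarily slowly. Away from the critical point, and for every set of spins, the total variation distance between the marginal and the mean-field product measure equals the distance between two Gaussian vectors, up to $O(d^{-1/7})$. We also find the corresponding formula at the critical point, and the leading term whenever the distance is small. A spectral gap is assumed only if $h=0$ and $\beta\ge1$. For a typical set of $k$ spins, chaos stops at $k\asymp\sqrt{Nd}$ in the paramagnetic phase, at $\min(\sqrt{Nd},d^2)$ in the magnetized phases, and at $\min(\sqrt{Nd},\max(N/d,\sqrt N))$ at criticality. The theorem of Jalowy, Kabluchko, L\"owe and Marynych on the Curie-Weiss model is the case of the complete graph.
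\end{abstract}

\maketitle

\section{Introduction}
Let $V$ be the vertex set of a finite simple $d$-regular graph, let $N=|V|$, and let $A$ be the adjacency matrix divided by $d$. The Ising model with inverse temperature $\beta>0$ and external field $h$ is the probability measure
\[
\mu(\sigma)\propto\exp\Big(\frac\beta2\,\sigma\cdot A\sigma+h\sum_{i\in V}\sigma_i\Big),\qquad \sigma\in\{-1,+1\}^V .
\]
By symmetry we take $h\ge0$. The magnetization is $m_N=N^{-1}\sum_i\sigma_i$. The complete graph gives the Curie-Weiss model.

Let $m$ be the largest solution of $m=\tanh(\beta m+h)$, and let $\pi$ and $\pi_-$ be the laws on $\{-1,+1\}$ with means $m$ and $-m$. Put
\[
s=\sqrt{1-m^2},\qquad b=\beta s^2 .
\]
Then $m=0$ exactly when $h=0$ and $\beta\le1$, and $b<1$ except at the critical point $(\beta,h)=(1,0)$.

If $h=0$ and $\beta\ge1$, and only then, we assume throughout that for a fixed $\gamma\in(0,1]$
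\begin{equation}\label{gap}
\text{the second largest eigenvalue of $A$ is at most } 1-\gamma .
\end{equation}
For $h=0$ and $\beta>1$ we define the plus phase by $\nu=(1+\operatorname{sgn}m_N)\mu$, so that $\mu$ is the average of $\nu$ and its reflection. In all other cases we put $\nu=\mu$. Marginals on $S\subset V$ are denoted by $\mu_S,\nu_S$, and product measures by $\pi^S,\pi_-^S$.

\subsection{The size of chaos and the main results}
Chaos propagates to a set $S$ if $d_{TV}(\nu_S,\pi^S)$ is small. For the non-critical Curie-Weiss model this holds when $k=|S|=o(N)$, by the work of Ben Arous and Zeitouni \cite{BAZ}. Jalowy, Kabluchko, L\"owe and Marynych \cite[Theorem 1.1]{JKLM} proved that for $k/N\to\alpha$ the distance from $\mu_S$ to $\pi^S$ converges to
\begin{equation}\label{CW}
d_{TV}\Big(\Normal\Big(0,1+\frac{\alpha b}{1-b}\Big),\Normal(0,1)\Big),
\end{equation}
with $\frac12(\pi^S+\pi_-^S)$ in place of $\pi^S$ if there are two phases. Other finite spin spaces are treated in \cite{JKL}. Gantert, L\"owe and Schnappinger \cite{GLS} showed that at the critical point chaos stops at $k\asymp\sqrt N$. Jalowy, L\"owe and Terveer \cite{JLT} found the sharp speed of convergence in relative entropy for $h=0$ and $\beta\le1$.

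These results concern exchangeable spins, for which the problem reduces to counting spins of each type. We solve the problem on regular graphs, where there is no such reduction and the answer depends on the geometry of $S$.

Let $\xi_i=(\sigma_i-m)/s$ and $\theta_i=\E_\nu\xi_i$. Let $\Gamma$ be the correlation matrix of the spins under $\nu$. A subscript $S$ denotes restriction to $S$. Put
\[
\DD(\theta,\Sigma)=d_{TV}\big(\Normal(\theta,\Sigma),\Normal(0,I)\big).
\]
Away from the critical point we also define
\[
G=(I-bA)^{-1},\qquad \theta^*_i=-\frac ms\sum_{j\in V}G_{ij}(G_{jj}-1),\qquad \Gamma^*_{ij}=\frac{G_{ij}}{\sqrt{G_{ii}G_{jj}}}.
\]
The constants $c,C,d_0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $\beta,h,\gamma$ unless stated otherwise.

\begin{theorem}\label{main}
Let $(\beta,h)\ne(1,0)$ and $d\ge d_0$. For every $N$ and every $S\subset V$,
\begin{equation}\label{maineq}
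\big|d_{TV}(\nu_S,\pi^S)-\DD(\theta_S,\Gamma_S)\big|\le Cd^{-1/7}.
\end{equation}
If $h=0$ and $\beta>1$, then $d_{TV}(\nu_S,\pi^S)$ may be replaced by $d_{TV}(\mu_S,\frac12(\pi^S+\pi_-^S))$. If $m>0$, or if $\log N\le\sqrt d$, then $(\theta,\Gamma)$ may be replaced by $(\theta^*,\Gamma^*)$.
\end{theorem}

At the critical point the answer changes when $d$ reaches $\sqrt N$. Put $A^\circ=A-N^{-1}\one\one^{\top}$ and $G^\circ=(I-A^\circ)^{-1}$. We write $\Normal(m_N\one,G_S^\circ)$ for the mixture of Gaussian laws on $\R^S$ in which $m_N$ has its law under $\mu$.

\begin{theorem}\label{crit}
Let $(\beta,h)=(1,0)$, and consider any sequence of graphs and sets $S$ with $d\to\infty$.
\begin{enumerate}
\item[(a)] If $d=o(\sqrt N)$, then $d_{TV}(\mu_S,\pi^S)=\DD(0,\Gamma_S)+o(1)$.
\item[(b)] If $\liminf d/\sqrt N>0$, then $d_{TV}(\mu_S,\pi^S)=d_{TV}\big(\Normal(m_N\one,G^\circ_S),\Normal(0,I)\big)+o(1)$.
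\end{enumerate}
\end{theorem}

The next theorem gives the speed of convergence. Put
\[
q_S=\sum_{i\in S}\theta_i\xi_i+\sum_{\{i,j\}\subset S}\Gamma_{ij}\xi_i\xi_j,\qquad
\rho^2=\rho(S)^2=\sum_{i\in S}\theta_i^2+\sum_{\{i,j\}\subset S}\Gamma_{ij}^2,
\]
where the double sums run over unordered pairs of distinct vertices.

\begin{theorem}\label{rate}
For all $(\beta,h)$, all $d\ge d_0$ and all $S\subset V$,
\[
d_{TV}(\nu_S,\pi^S)=\tfrac12\E_{\pi^S}|q_S|+O(\rho^2+d^{-1/4}\rho),\qquad d_{TV}(\nu_S,\pi^S)\asymp\min(1,\rho).
\]
For an arbitrary finite ferromagnetic Ising model without field, compared with the uniform measure (that is, with $m=0$), both statements hold with absolute constants and without the term $d^{-1/4}\rho$.
\end{theorem}

\begin{corollary}\label{cor}
Let $d\to\infty$ and let $S$ be a uniformly random set of $k$ vertices. Then $d_{TV}(\nu_S,\pi^S)\to0$ in probability if and only if $k=o(k_*)$, where
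\[
k_*=\begin{cases}\sqrt{Nd},& h=0,\ \beta<1,\\ \min\big(\sqrt{Nd},\max(N/d,\sqrt N)\big),& h=0,\ \beta=1,\\ \min\big(\sqrt{Nd},d^2\big),& h>0\text{ or }\beta>1.\end{cases}
\]
\end{corollary}

Two effects can thus stop the chaos. Pair correlations become visible at $k\asymp\sqrt{Nd}$, and at criticality possibly earlier. If $m>0$, each spin also has a bias of order $1/d$, which becomes visible at $k\asymp d^2$.

On the complete graph the bias is never visible, since $|\theta_S^*|^2=O(1/N)$. The off-diagonal entries of $\Gamma^*$ share a value $g\sim b/((1-b)N)$. Hence $\Gamma_S^*$ has one eigenvalue $1+(k-1)g$, and the others equal $1-g$. As $kg^2\to0$, Theorem \ref{main} gives \eqref{CW}. At the critical point, with $k/\sqrt N\to\alpha$, Theorem \ref{crit}(b) and \cite{EN} give as the limit the distance between the laws of $Z+\sqrt\alpha\,Y$ and $Z$. Here $Z$ is standard normal, and $Y$ is independent with density proportional to $e^{-y^4/12}$. Our coupling is $\beta/(N-1)$ instead of $\beta/N$. This changes $\mu$ by $o(1)$ in total variation, because $m_N^2\to m^2$ in probability.

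\begin{remark}
Condition \eqref{gap} cannot be omitted for $h=0$, $\beta>1$. Take two disjoint cliques and one vertex from each. The distance to $\frac12(\pi^S+\pi_-^S)$ is $m^2/2$, whereas $\DD(\theta_S^*,\Gamma_S^*)\to0$. At the critical point without \eqref{gap} we obtain only Theorem \ref{rate}. We do not claim that the exponent $1/7$ is optimal.
\end{remark}

\begin{remark}
For interacting diffusions on regular graphs, Lacker, Yeung and Zhou \cite{LYZ} bound the average relative entropy of a $k$-particle marginal by $C(1+k/d)(k^2/(Nd)+k/d^2)$, and show that this is sharp for $k=O(d)$, $k=o(N)$. The same two terms, without the first factor, govern Corollary \ref{cor} away from criticality. Upper bounds for typical marginals of general measures are given in \cite{AL}. Fluctuations of global statistics of Ising models on regular graphs are studied in \cite{DM,XM}.
\end{remark}

Section \ref{sec:local} collects estimates for the local magnetization. Theorems \ref{main} and \ref{rate} and Corollary \ref{cor} are proved in Section \ref{sec:main}, and Theorem \ref{crit} in Section \ref{sec:crit}. Section \ref{sec:peierls} proves the tail bound stated in Section \ref{sec:local}. Section \ref{sec:aux} contains three standard tools.

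\section{Estimates for the local magnetization}\label{sec:local}
From now on $d$ is large, $\E=\E_\nu$ and $K=\Gamma-I$. The local magnetization is $W=A\sigma$. We use $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. Inequalities between vectors or matrices are entrywise. If $\bar x$ is the average of the entries of $x$, then \eqref{gap} reads $x\cdot(I-A)x\ge\gamma|x-\bar x\one|^2$.

We write $U=O_*(\eta)$ if $\|U\|_{L^p}\le C_p\eta$ for every $p<\infty$. A vector $a\ge0$ is \emph{spread} if $\sum_i a_i\le C$ and $\max_i a_i\le C/d$. The entries of $A^n$, $n\geq 1$, are at most $1/d$. So if $b<1$, the rows of $AG$ and of $G-I$ are spread.

\subsection{The magnetized phases}
\begin{proposition}\label{tail}
Let $m>0$. For every sufficiently small $t>0$ there is $c_t>0$ such that $\nu(W_o<m-t)\le e^{-c_td}$ for all $o\in V$ and all large $d$, uniformly in $N$.
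\end{proposition}

Put $X=\sigma-m\one$ and $Y=AX$, and let
\[
D_j=\sigma_j-\E[\sigma_j|\sigma_{V\setminus j}],\qquad R_j=\E[X_j|\sigma_{V\setminus j}]-bY_j,\qquad v_j=\Var(\sigma_j|\sigma_{V\setminus j}).
\]
With $\partial_jF=\frac12(F|_{\sigma_j=1}-F|_{\sigma_j=-1})$ we have the identities
\begin{equation}\label{basic}
X=bAX+R+D,\qquad \E[D_jF|\sigma_{V\setminus j}]=v_j\,\partial_jF .
\end{equation}

\begin{corollary}\label{mom}
Let $m>0$. Then $a\cdot X=O_*(d^{-1/2})$ for every spread $a$. Moreover,
\[
R_j=-\beta^2ms^2Y_j^2+O_*(d^{-3/2}),\qquad v_j=s^2+O_*(d^{-1/2}).
\]
\end{corollary}

\begin{proof}
Following Chatterjee \cite{Ch}, consider $F=\sum_ja_j(\sigma_j-\tanh(\beta W_j+h))$. Flipping one spin changes $F$ by at most $C/d$. Under $\mu$ the $j$-th summand is orthogonal to all functions of $\sigma_{V\setminus j}$. Hence
\[
\E_\mu F^{2p}\le C_pd^{-1}\E_\mu(|F|+C/d)^{2p-2}.
\]
Induction on $p$ and $\nu\le2\mu$ give $F=O_*(d^{-1/2})$.

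Fix $t$ so small that $y\mapsto\tanh(\beta y+h)$ has slope at most $b'<1$ on $[m-t,1]$. Then $|\tanh(\beta W_j+h)-m|\le b'|Y_j|+2\cdot\one\{W_j<m-t\}$. By Proposition \ref{tail},
\[
\|a\cdot X\|_{L^p}\le C_pd^{-1/2}+b'\Big(\sum_ia_i\Big)\max_j\|Y_j\|_{L^p}.
\]
Taking the rows of $A$ for $a$ gives $Y_j=O_*(d^{-1/2})$, and then the first claim.

The other two claims follow by Taylor expansion from $\E[\sigma_j|\sigma_{V\setminus j}]=\tanh(\beta W_j+h)$. If $\nu\ne\mu$, this identity holds outside $\{Nm_N\le2\}$. That event has probability $O(d^{-p})$ for every $p$, because $N^{-1}\one$ is spread.
\end{proof}

\subsection{Zero field}
Besides the FKG and Griffiths inequalities we use the following facts. They hold for every finite ferromagnetic Ising model without field, and indices may repeat.
\begin{enumerate}
\item[(I1)] (Newman \cite{N75}; the case $n=2$ is Lebowitz's inequality.) The moment $\E\sigma_{i_1}\cdots\sigma_{i_{2n}}$ is at most the corresponding moment of $\Normal(0,\Gamma)$.
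\item[(I2)] (Aizenman \cite{Ai}.) For $n=2$ these moments differ by at most $2\sum_x\Gamma_{i_1x}\Gamma_{i_2x}\Gamma_{i_3x}\Gamma_{i_4x}$.
\item[(I3)] (Ding, Song and Sun \cite{DSS}.) If arbitrary site-dependent fields are switched on, the covariance of $\sigma_i$ and $\sigma_j$ is at most its zero-field value $\Gamma_{ij}$.
\end{enumerate}

Let $h=0$ and $\beta\le1$. Put $\kappa_j=\E W_j^2$, $\kappa=\max_j\kappa_j$ and $\Psi_{jw}=\E[\sigma_w(\beta W_j-\tanh\beta W_j)]$. Then
\begin{equation}\label{SD}
(I-\beta A)\Gamma=\operatorname{diag}(\E v_j)-\Psi,\qquad c\kappa_j(A\Gamma)_{jw}\le\Psi_{jw}\le\beta\kappa_j(A\Gamma)_{jw},
\end{equation}
where $c\le v_j\le1$. The identity comes from \eqref{basic}. For the bounds, note that $y-\tanh y-cy^3$ and $y^3/3-y+\tanh y$ are odd and increasing on $[-1,1]$. So FKG compares $\Psi_{jw}$ with $\E\sigma_wW_j^3$. By Griffiths' inequality and (I1), this moment lies between $\kappa_j(A\Gamma)_{jw}$ and three times that number.

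For $T\subset V$, let $\Gamma^T,\Psi^T,\kappa_j^T$ refer to the model in which the spins in $T$ are deleted, with matrices extended by zeros. Then $\Gamma^T\le\Gamma$, and \eqref{SD} holds for that model with $A_{V\setminus T}$ in place of $A$. From \eqref{SD} we get
\begin{equation}\label{sand}
K\le\beta A\Gamma,\qquad\text{and}\qquad \beta A\Gamma\le(1+2\kappa)\Gamma\quad\text{if }\kappa\le\tfrac12 .
\end{equation}
For $\beta<1$ the first inequality gives $\Gamma\le G$, and hence $\kappa\le C/d$. At $\beta=1$ we have the following substitute.

\begin{proposition}\label{susc}
Let $(\beta,h)=(1,0)$ and $\chi=\min(d,\sqrt N)$. Then $\kappa\le C/\chi$, and for every $j$
\[
\sum_i\Gamma_{ij}\asymp\chi,\qquad\sum_iK_{ij}^2\asymp\frac1d+\frac{\chi^2}N .
\]
\end{proposition}

\begin{proof}
Let $y=\Gamma\one$. By \eqref{SD}, $y_j-(Ay)_j=\E v_j-(\Psi\one)_j$ and $(\Psi\one)_j\asymp\kappa_j(Ay)_j$. At a vertex $j$ maximizing $y$ we obtain $\kappa_j(Ay)_j\le C$ and $(Ay)_j\ge\max(1,y_j-1)\ge y_j/2$. Also $\kappa_j\ge1/d$, and $\kappa_j\ge(Ay)_j^2/(Ny_j)$ by the Cauchy-Schwarz inequality for $W_j$ and $\sum_i\sigma_i$. Thus $\max y\le C\chi$.

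Condition \eqref{gap} shows that
\begin{equation}\label{gapuse}
0\le x\le a+Ax\quad\Longrightarrow\quad\gamma|x-\bar x\one|^2\le a\cdot x .
\end{equation}
Since $K\le A+AK$, this applies to a column $x$ of $K$ or $KA$, with $a$ the same column of $A$ or $A^2$. Here $\bar x\le C\chi/N$ and $a\cdot x\le\bar x+d^{-1/2}|x-\bar x\one|$. Therefore
\[
|x-\bar x\one|^2\le C(1/d+\chi/N)\le C/\chi .
\]
The columns of $K$ give the upper bound on $\sum_iK_{ij}^2$. The columns of $KA$ give $\kappa_j=1/d+(AKA)_{jj}\le C/\chi$.

At a vertex $j$ minimizing $y$ we have $\kappa_j(Ay)_j\ge c$, so $y_j\ge\frac12(Ay)_j\ge c\chi$ by \eqref{sand}. The last lower bound follows from $\sum_iK_{ij}^2\ge(y_j-1)^2/N$ and $K\ge A/2$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{rate}}\label{sec:main}
Label the vertices of $S$ by $1,\dots,k$, and let $T_i=\{1,\dots,i-1\}$. We reveal the spins one at a time, and the proof has three parts.

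\step{Step 1} If the conditional means $f_i=\E[\xi_i|\xi_{T_i}]$ are nearly affine, the distance to $\pi^S$ is nearly Gaussian (Proposition \ref{auto}).

\step{Step 2} The conditional means are nearly affine (Lemmas \ref{lin1} and \ref{lin0}). The error must be small relative to the affine part, since $k$ is not bounded in terms of $d$.

\step{Step 3} Large sets are reduced to smaller ones, using that total variation decreases when coordinates are dropped.

\medskip
For $\theta\in\R^k$ and a strictly lower triangular $k\times k$ matrix $L$, put $M=(I-L)^{-1}$ and
\[
\ell(x)=\theta+L(x-\theta),\qquad\Lambda(x)=x\cdot\ell(x)-\tfrac12|\ell(x)|^2,\qquad r^2=|\theta|^2+\|L\|_F^2 .
\]
Then $e^\Lambda$ is the density of $\Normal(\theta,MM^\top)$ with respect to $\Normal(0,I)$. We abbreviate $\ell_i=\ell_i(\xi)$.

\begin{proposition}\label{auto}
Let $P$ be any probability measure on $\{-1,+1\}^k$, let $Q=\pi^{\otimes k}$, and put
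\[
f_i=\E_P[\xi_i|\xi_{T_i}],\qquad\varepsilon^2=\sum_i\E_P\big[(f_i-\ell_i)^2+\ell_i^6\big].
\]
Assume that $\|L\|,\|M\|\le B$. Assume also that all $|\theta_i|$ and the Euclidean norms of all rows and columns of $L$ are at most $\delta\le\delta_0(B,m)$. Then the following hold with $C=C_0(1+r)^{C_0}$, where $C_0=C_0(B,m)$.
\begin{enumerate}
\item[(i)] There is $P'$ with $d_{TV}(P,P')\le C\varepsilon$ and $\E_Q|\log(dP'/dQ)-\Lambda(\xi)|\le C\delta r$.
\item[(ii)] $|d_{TV}(P,Q)-\DD(\theta,MM^\top)|\le C(\varepsilon+\delta^{1/3})$.
\item[(iii)] $\big|d_{TV}(P,Q)-\frac12\E_Q|\theta\cdot\xi+\xi\cdot L\xi|\big|\le C(\varepsilon+\delta r+r^2)$.
\item[(iv)] If $\Delta$ is diagonal and $\|\Delta-I\|\le\delta$, the correlation matrix of $\Normal(0,M\Delta M^\top)$ is within $C\delta r$ of $MM^\top$ in Frobenius norm. If $\theta=\E_P\xi$ and $\E_Pf_i^2\le\delta$ for all $i$, the correlation matrix of $P$ is within $C(\varepsilon+\varepsilon^2+\delta r)$ of $MM^\top$.
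\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\tilde\ell_i$ be $\ell_i$ truncated to $[-s/4,s/4]$, so that $|\xi_i\tilde\ell_i|\le1/2$. Put $dP'/dQ=\prod_i(1+\xi_i\tilde\ell_i)$. The conditional density of $\xi_i$ under $P$ is $1+\xi_if_i$. By the chain rule, and since relative entropy is bounded by the $\chi^2$-divergence,
\[
H(P|P')\le2\sum_i\E_P(f_i-\tilde\ell_i)^2\le C\varepsilon^2 .
\]
Pinsker's inequality gives the first claim.

The numbers $u_i=\|\ell_i\|_{L^2(Q)}$ satisfy $u_i\le C\delta$ and $\sum u_i^2\le Cr^2$. Khintchine's inequality gives $\|\ell_i\|_{L^4(Q)}\le Cu_i$. We have
\[
\log(1+\xi_i\tilde\ell_i)=\xi_i\ell_i-\tfrac12\ell_i^2-\tfrac12(\xi_i^2-1)\ell_i^2+O(|\ell_i|^3).
\]
The third terms are martingale differences, so their sum has $L^2$-norm at most $C(\sum u_i^4)^{1/2}\le C\delta r$. The remainders contribute at most $C\sum u_i^3\le C\delta r$.

(ii) The function $\psi(y)=(1-e^y)_+$ is $1$-Lipschitz. By (i),
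\begin{equation}\label{psi}
|d_{TV}(P,Q)-\E_Q\psi(\Lambda(\xi))|\le C(\varepsilon+\delta r).
\end{equation}
Also $\DD(\theta,MM^\top)=\E\psi(\Lambda(Z))$ for $Z\sim\Normal(0,I)$. The linear part of $\Lambda$ has coefficient vector $(I-L)^\top(I-L)\theta$, and its quadratic part has matrix $\frac12(L+L^\top-L^\top L)$. These satisfy the assumptions of Lemma \ref{inv}, which proves (ii).

(iii) For $q=\theta\cdot\xi+\xi\cdot L\xi$ we have $\E_Q|\Lambda-q|\le Cr^2$, $\E_Qq=0$ and $\E_Qq^2=r^2$. Now use \eqref{psi} and $|\psi(y)-(-y)_+|\le y^2/2$.

(iv) The matrix $M-I=LM$ has Frobenius norm at most $Br$ and rows of norm at most $B\delta$. So the diagonal of $MM^\top$ is within $C\delta r$ of $I$. Likewise $M\Delta M^\top-MM^\top$ is within $C\delta r$ of the diagonal matrix $\Delta-I$. Passing to correlations multiplies the off-diagonal entries by $1+O(\delta)$. This proves the first claim.

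For the second, write $\xi-\theta=M(\eta+e)$ with $\eta=\xi-f$ and $e=f-\ell$. The $\eta_i$ are orthogonal under $P$. Since $\xi_i^2=1-2m\xi_i/s$, both $\E_P\eta_i^2$ and $\Var_P\xi_i$ are $1+O(\delta)$. Bessel's inequality gives $\|\E_P\eta e^\top\|_F\le C\varepsilon$, and $\|\E_Pee^\top\|_F\le\varepsilon^2$. We conclude as before, with $\Delta=\E_P\eta\eta^\top$.
\end{proof}

We apply this with $P=\nu_S$ and $\theta=\theta_S$. Suppose $b<1$. For $T\subset V$ let $G_T=(I-bA_{V\setminus T})^{-1}$, extended by zeros. (We reserve $G_S$ for the restriction of $G$ to $S$.) For $t\in T$, let $H_T(j,t)$ be the sum of $(b/d)^n$ over all walks of any length $n\ge0$ from $j$ to $t$ that meet $T$ only at their endpoint. Then $G_T,H_T\le G$, and $H_T(j,t)=b(G_TA)_{jt}$ for $j\notin T$. Moreover,
\begin{equation}\label{dir}
x=bAx+y\quad\Longrightarrow\quad x=H_Tx+G_Ty .
\end{equation}
Put $L^*_{it}=H_{T_i}(i,t)$ for $t<i$, and $M^*=(I-L^*)^{-1}$. Applied to the columns of $G$, \eqref{dir} gives $((I-L^*)G_S)_{ij}=G_{T_i}(i,j)$. This matrix is upper triangular and at least $I$. Therefore $(I-L^*)G_S(I-L^*)^\top$ is triangular and symmetric, and
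\begin{equation}\label{chol}
M^*\le G_S,\qquad G_S=M^*\Delta M^{*\top},\qquad\Delta=\operatorname{diag}(G_{T_i}(i,i)),\quad\|\Delta-I\|\le C/d .
\end{equation}

\begin{lemma}\label{lin1}
Let $m>0$ and $L=L^*$. Then $|\theta^*_i|\asymp1/d$, $\theta_i=\theta_i^*+O(d^{-3/2})$ and $\varepsilon^2\le Cd^{-1/2}r^2$.
\end{lemma}

\begin{proof}
Fix $T$. Write $\E_T=\E[\,\cdot\,|\sigma_T]$ and $\hat Y=AH_TX$. The rows of $AH_T$ and $AG_T$ are spread. By \eqref{basic} and \eqref{dir}, $Y_j=\hat Y_j+a\cdot(R+D)$, where $a$ is the $j$-th row of $AG_T$. Multiply by $Y_j$ and use \eqref{basic} and Corollary \ref{mom}:
\[
\E_TY_j^2=\hat Y_j\E_TY_j+\E_T[Y_j\,a\cdot R]+\sum_la_lA_{jl}\E_Tv_l=\hat Y_j^2+s^2(AG_TA)_{jj}+O_*(d^{-3/2}).
\]
Since $\E_TX=H_TX+G_T\E_TR$, it follows that
\begin{equation}\label{exp}
\E_TX_i=(H_TX)_i-\beta^2ms^2\sum_jG_T(i,j)\big(\hat Y_j^2+s^2(AG_TA)_{jj}\big)+O_*(d^{-3/2}).
\end{equation}
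As $b^2(AGA)_{jj}=G_{jj}-1\asymp1/d$, the case $T=\emptyset$ proves the claims on $\theta$.

We next bound the variance of the quadratic term in \eqref{exp}. Let $U=a\cdot X$ and $U'=a'\cdot X$ with $a,a'$ spread, and let $F=U(U'^2-\E U'^2)$. Then
\[
\partial_lF=a_l(U'^2-\E U'^2)+2a_l'UU'+O_*(d^{-5/2}).
\]
Writing $U=Ga\cdot(R+D)$ and using \eqref{basic}, we obtain
\[
\Cov(U^2,U'^2)=\E[UF]=2s^2(a\cdot Ga')\E[UU']+O(d^{-5/2})\le Cd^{-1}a\cdot Ga'+Cd^{-5/2}.
\]
If $g$ is the $i$-th row of $G_TAH_T$, this gives
\[
\Var\Big(\sum_jG_T(i,j)\hat Y_j^2\Big)\le Cd^{-1}|g|^2+Cd^{-5/2}.
\]
A walk of length $n$ counted in $H_T(i,t)$ is counted $n$ times in $bg_t$. Separating the walks with $n>d^{1/4}$ gives $|g|\le Cd^{1/4}|H_T(i,\cdot)|+C/d$.

Take $T=T_i$, and let $L_i$ be the $i$-th row of $L$. Since $f_i-\ell_i$ is centred, \eqref{exp} yields
\[
\E(f_i-\ell_i)^2\le Cd^{-1/2}(|L_i|^2+d^{-2}).
\]
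Also $\E\ell_i^6\le Cd^{-3}$, because $L_i$ is spread. Sum over $i$ and use $\theta_i^2\asymp d^{-2}$.
\end{proof}

If $m=0$, there is no bias to absorb an additive error, and we use monotonicity instead. The comparison of a function with a dominating linear one is borrowed from Newman \cite{N80}.

\begin{lemma}\label{lin0}
Let $h=0$, $\beta\le1$, and $L_{iw}=\beta(\Gamma^{T_i}A)_{iw}$ for $w<i$. Then $0\le L\le2K_S$ and $\|K_S\|_F\le2\|\Gamma_S\|\,\|L\|_F$. If a $k\times k$ matrix $F\ge0$ satisfies
\begin{equation}\label{Fcond}
\sum_{j\notin T_i\cup\{i\}}\big(\Gamma^{T_i}_{ij}\Psi_{jw}-\Psi^{T_i}_{ji}\Gamma_{jw}\big)\le F_{iw}\qquad(w<i),
\end{equation}
then
\[
\varepsilon^2\le C\big(\kappa+\|F\|^{1/2}\big)\|K_S\|_F^2+15\|\Gamma_S\|^3\sum_i|L_i|^6 .
\]
\end{lemma}

\begin{proof}
By \eqref{sand}, $L\le(1+2\kappa)K_S$. Let $T=T_i$. The function $f_i$ is the mean of $\sigma_i$ in the model on $V\setminus T$ with field $\beta A\sigma_T$, and this makes sense for $\sigma_T\in[-1,1]^T$. By FKG and (I3), $0\le\partial f_i/\partial\sigma_w\le L_{iw}$. Thus $f_i$ and $\ell_i-f_i$ are odd and increasing. FKG gives $\E[f_i(\ell_i-f_i)]\ge0$, so
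\begin{equation}\label{FKG}
\E(f_i-\ell_i)^2\le\sum_{w<i}L_{iw}u_{iw},\qquad u_{iw}:=\E[\sigma_w(\ell_i-f_i)]=(L\Gamma_S)_{iw}-K_{iw}\ge0 .
\end{equation}
The sign of $u$ gives the bound on $\|K_S\|_F$.

We bound $u$ in two ways. First, $L\le(1+2\kappa)K_S$ gives $u_{iw}\le2\kappa K_{iw}+2(K_S^2)_{iw}$. Second, for $j\notin T$ and $w\in T$, \eqref{SD} gives
\[
\sum_{t\in T}\beta A_{jt}\Gamma_{tw}=\sum_{l\notin T}(I-\beta A)_{jl}\Gamma_{lw}+\Psi_{jw}.
\]
Multiply by $\Gamma^T_{ij}$, sum over $j$, and apply \eqref{SD} to the deleted model. Since conditional variances are at most $1$, this yields
\[
u_{iw}\le\sum_{j\notin T}\big(\Gamma^T_{ij}\Psi_{jw}-\Psi^T_{ji}\Gamma_{jw}\big)\le2\kappa K_{iw}+F_{iw}.
\]
Multiplying the two bounds, and using that $K_S^2$ is positive semidefinite, we get
\[
\sum_{w<i}(u_{iw}-2\kappa K_{iw})_+^2\le2\sum_{i,w}F_{iw}(K_S^2)_{iw}\le2\|F\|\,\|K_S\|_F^2 .
\]
Now apply the Cauchy-Schwarz inequality in \eqref{FKG}. Finally, $\E\ell_i^6\le15(\E\ell_i^2)^3$ by (I1).
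\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $L$ from Lemma \ref{lin1} if $m>0$, and from Lemma \ref{lin0} if $m=0$. In the second case $\Gamma^T\le G_T$, so $L\le L^*$. Moreover \eqref{Fcond} holds with $F=\kappa(GAG)_S$, and $\|F\|\le C/d$. In both cases we therefore have
\[
0\le L\le M\le G_S,\qquad|\theta_i|+\E f_i^2\le C/d,\qquad\varepsilon\le Cd^{-1/4}r .
\]
The bound on $\E f_i^2$ follows by first conditioning on $\sigma_{V\setminus i}$. So Proposition \ref{auto} applies with $B=1/(1-b)$ and $\delta=Cd^{-1/2}$. The spectrum of $MM^\top$ lies in $[c,C]$, and since $L\ge0$,
\begin{equation}\label{comp}
\|MM^\top-I\|_F\asymp\|L\|_F .
\end{equation}

\step{Case $r\le2\log d$} Proposition \ref{auto}(iv) gives
\begin{equation}\label{cov}
\|\Gamma_S-MM^\top\|_F\le C(1+r)^Cd^{-1/4}r .
\end{equation}
By Proposition \ref{auto}(ii) and Lemma \ref{gauss}(a), both terms in \eqref{maineq} are within $Cd^{-1/7}$ of $\DD(\theta_S,MM^\top)$.

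The same holds for $\DD(\theta^*_S,\Gamma^*_S)$ under the stated conditions. If $m>0$, then \eqref{cov} holds for $\Gamma^*_S$ by \eqref{chol} and Proposition \ref{auto}(iv), and $|\theta_S-\theta_S^*|\le Cd^{-1/2}r$. If $m=0$, iterate the second inequality in \eqref{sand} along walks stopped at $j$. For $i\ne j$ and every $n$ this gives
\[
(1+2\kappa)^{-n}\big(G_{ij}/G_{jj}-\beta^n\big)\le\Gamma_{ij}\le G_{ij},
\]
because $H_{\{j\}}(i,j)=G_{ij}/G_{jj}$. Take the least $n$ with $\beta^n\le N^{-2}$. If $\log N\le\sqrt d$, we obtain $\|\Gamma_S-\Gamma^*_S\|_F\le Cd^{-1/2}\|K_S\|_F+C/N$, which suffices.

\step{Case $r>2\log d$} The matrix $L$ of an initial segment of $S$ is a leading submatrix of $L$, and each vertex adds at most $C/d$ to $r^2$. So some initial segment has $r\in[\log d,2\log d]$. For this segment, $\DD(\theta,MM^\top)\ge1-e^{-cr^2}$ by \eqref{comp} and Lemma \ref{gauss}(b). By the first case, all distances in question are at least $1-Cd^{-1/7}$ for the segment, and hence also for $S$.

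\step{Two phases} Let $h=0$ and $\beta>1$. Splitting the configurations according to the sign of $\sum_{i\in S}\sigma_i$ and using the reflection symmetry, we get
\[
0\le d_{TV}(\nu_S,\pi^S)-d_{TV}\big(\mu_S,\tfrac12(\pi^S+\pi_-^S)\big)\le(\nu_S+\pi^S)\Big(\sum_{i\in S}\sigma_i\le0\Big).
\]
Applied to pairs, \eqref{cov} shows that $K_{ij}=O(1/d)$. By Chebyshev's inequality the right-hand side is at most $C(1/k+1/d)$, which suffices for $k>\sqrt d$. For $k\le\sqrt d$ we have $r\le Cd^{-1/2}$, and both distances are $O(d^{-1/2})$ by Proposition \ref{auto}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Let $b<1$. If $r\le2$, then \eqref{comp} and \eqref{cov} give $\rho\asymp r$ and $\|K_S-L-L^\top\|_F\le C(r^2+d^{-1/4}r)$. The expansion then follows from Proposition \ref{auto}(iii). If $r>2$, an initial segment shows that $\rho\ge c$, and the expansion is trivial.

Next consider any ferromagnet without field; this covers the critical point. As in \cite{JLT}, expand the density with respect to the uniform measure as $\sum_{U\subset S}(\E\sigma^U)\sigma^U$, where $\sigma^U=\prod_{i\in U}\sigma_i$. Odd sets do not contribute. By Griffiths' inequality, (I1), and the Cauchy-Schwarz inequality over pairings,
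\[
\sum_{|U|=2n}(\E\sigma^U)^2\le(2n-1)!!\,\frac{\rho^{2n}}{n!}\le(2\rho^2)^n .
\]
For $\rho\le1/2$ the density is therefore $1+q_S$ up to $O(\rho^2)$ in $L^2$. This gives the expansion, which is again trivial for larger $\rho$.

The polynomial $q_S$ is multilinear of degree two, so hypercontractivity gives $\E_{\pi^S}|q_S|\asymp\rho$. Hence the distance is of order $\rho$ whenever $\rho\le\rho_1$, for a small constant $\rho_1$. If $\rho>\rho_1$, take a minimal $S'\subset S$ with $\rho(S')\ge\rho_1/2$. We have
\[
(|S'|-2)\rho(S')^2\le\sum_{i\in S'}\rho(S'\setminus i)^2,
\]
so either $\rho(S')\le\rho_1$ or $|S'|\le2$. The latter is impossible if $b<1$ and $d$ is large. For a general zero-field ferromagnet it means that the distance for $S'$ equals $\rho(S')/2$. In every case the distance for $S$ is bounded below.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{rate} we must decide when $\rho\to0$ in probability. If $m>0$, the first paragraph of the preceding proof also applies to $(\theta^*,\Gamma^*)$, so we may compute $\rho$ from these. For $i\ne j$ put $w_{ij}=(\Gamma^*_{ij})^2$ if $m>0$, and $w_{ij}=\Gamma_{ij}^2$ otherwise.

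All row sums of $w$ are of the same order $\omega\le C$. Away from the critical point $\omega=1/d$, because $cA_{ij}\le\sqrt{w_{ij}}\le G_{ij}$. At the critical point $\omega=1/d+\chi^2/N$, by Proposition \ref{susc}. The sum $U=\sum_{\{i,j\}\subset S}w_{ij}$ has mean of order $k(k-1)\omega/N$. Its variance is at most $C$ times its mean, since the inclusions of disjoint pairs are negatively correlated and the row sums are bounded. By the Markov and Paley-Zygmund inequalities, $U\to0$ in probability if and only if $k=o(\sqrt{N/\omega})$. If $m>0$, we must add $|\theta^*_S|^2\asymp k/d^2$.
\end{proof}

\section{Proof of Theorem \ref{crit}}\label{sec:crit}
We pass to subsequences freely, and constants may depend on the sequence. If $\|L\|_F$ is bounded, so is $\|M\|$. Indeed, the squared singular values $\lambda_i$ of $I-L$ have product $1$, so $\sum_i(\lambda_i-1-\log\lambda_i)=\|L\|_F^2$.

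\begin{proof}[Proof of (a)]
Put $\omega=1/d+d^2/N\to0$. By Proposition \ref{susc}, each vertex adds $O(\omega)$ to $\rho^2$. By Lemma \ref{gauss}(b), $\DD(0,\Gamma_S)\to1$ as $\rho\to\infty$. Passing to subsets as in the proof of Theorem \ref{main}, we may assume that $\rho$ is bounded. Then $\|\Gamma_S\|\le C$, and
\[
Ck\ge\one_S\cdot\Gamma\one_S\ge\frac{(\one_S\cdot\Gamma\one)^2}{\one\cdot\Gamma\one}\ge\frac{ck^2d}N,\qquad\text{so}\quad k\le CN/d .
\]
Take $L$ from Lemma \ref{lin0} and $\delta=C\sqrt\omega$. By Proposition \ref{auto}(ii),(iv) and Lemma \ref{gauss}(a), it suffices to find $F$ satisfying \eqref{Fcond} with $\|F\|\to0$. This time we need the cancellation in \eqref{Fcond}.

Let $T=T_i$ and $j\notin T\cup\{i\}$. The function $y-\tanh y-y^3/3+2y^5/15$ is increasing on $[-1,1]$. Hence FKG, (I1) and (I2), applied to the deleted model, give
\[
\Psi^T_{ji}\ge(A\Gamma^T)_{ji}\big(\kappa^T_j-2(\kappa_j^T)^2\big)-\sum_x\Gamma_{ix}(A\Gamma)_{jx}^3 .
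\]
Here $(A\Gamma^T)_{ji}\ge\Gamma^T_{ij}$ and $\kappa_j^T\ge(A\Gamma^SA)_{jj}$. Also $\Psi_{jw}\le(\kappa_j+2\kappa^2)\Gamma_{jw}$, by \eqref{SD} and \eqref{sand}. So \eqref{Fcond} holds with $F=(\Gamma B\Gamma)_S$, where
\[
B_{xj}=\one\{x=j\}\big((A(\Gamma-\Gamma^S)A)_{jj}+4\kappa^2\big)+(A\Gamma)_{jx}^3 .
\]

We claim that
\begin{equation}\label{B}
\|B\|\le C/d,\qquad\one\cdot B\one\le C\omega N/d .
\end{equation}
The entries of $A\Gamma\le A+A\Gamma A$ are at most $1/d+\kappa\le C/d$. Off the diagonal $A\Gamma\le2K$. So the rows and columns of $A\Gamma$ have squared norms $O(\omega)$, and the cubic part of $B$ has row and column sums $O(\omega/d)$. The remaining part is diagonal and $O(1/d)$, which proves the first bound.

For the second, switch on gradually the edges meeting $S$. By (I1) and $A\Gamma\le2\Gamma$, for $x,y\notin S$,
\[
\Gamma_{xy}-\Gamma^S_{xy}\le\sum_{v\in S}\sum_lA_{vl}(\Gamma_{xv}\Gamma_{yl}+\Gamma_{xl}\Gamma_{yv})\le4\sum_{v\in S}\Gamma_{xv}\Gamma_{vy}.
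\]
The final bound is trivial if $x$ or $y$ lies in $S$. Thus
\[
\operatorname{tr}A(\Gamma-\Gamma^S)A\le4\sum_{v\in S}\sum_j(A\Gamma)_{jv}^2\le Ck\omega,
\]
and \eqref{B} follows.

Let $a,a'\ge0$ be unit vectors supported in $S$, and let $x=\Gamma a$ and $x'=\Gamma a'$. By \eqref{gapuse}, $|x-\bar x\one|\le C$. Moreover $\bar x\le Cd\sqrt k/N\le C\sqrt{d/N}$. The same holds for $x'$. Splitting off the constant parts and using \eqref{B} gives
\[
a\cdot Fa'=x\cdot Bx'\le C(\omega+d^{-1/2}).
\]
As $F\ge0$, this shows that $\|F\|\to0$.
\end{proof}

\begin{proof}[Proof of (b)]
By Proposition \ref{susc} and (I1), $W_j$ and $m_N$ are $O_*(N^{-1/4})$.

\step{Case $k=O(\sqrt N)$} We use a Hubbard-Stratonovich variable. Let $\tau$ be $m_N$ plus an independent $\Normal(0,1/N)$ variable. Given $\tau$, the spins form an Ising model with interaction $A^\circ$ and field $\tau$. Therefore
\[
\E[\sigma_j|\tau,\sigma_{V\setminus j}]=\tanh\big((A^\circ\sigma)_j+\tau+\sigma_j/N\big)=\tau+(A^\circ(\sigma-\tau\one))_j+O_*(N^{-3/4}).
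\]
Let $J_T=(I-A^\circ_{V\setminus T})^{-1}$, extended by zeros, and let $L_{it}=(J_{T_i}A^\circ)_{it}$ for $t<i$. We have $\|J_T\|\le1/\gamma$, and the rows of $A^\circ$ have norm at most $d^{-1/2}$. By the resolvent identity, $J_{T_i}(i,i)-1$ and $L_{it}$ are $O(1/d)$, and the rows of $J_T$ have $\ell^1$-norm at most $1+C\sqrt{N/d}\le CN^{1/4}$. Solving the linear equation as in \eqref{dir} gives
\[
\E[\sigma_i|\tau,\sigma_{T_i}]=\tau+\sum_{t<i}L_{it}(\sigma_t-\tau)+O_*(N^{-1/2}).
\]
The left-hand side is $O_*(N^{-1/4})$.

Apply Proposition \ref{auto}(i) to the conditional law of $\sigma_S$ given $\tau$, with $\theta=\tau\one$. Here $\|L\|_F\le C$, $\E r^2\le C$, and $\varepsilon,\delta\to0$ in probability. Let $p_\tau$ be the density of this law with respect to $\pi^S$. Then $p_\tau(\xi)-e^{\Lambda_\tau(\xi)}\to0$ in probability when $\xi\sim\pi^S$ is independent of $\tau$, where, with $u=(I-L)\one$,
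\[
\Lambda_\tau(x)=\Lambda_0(x)+\tau\,u\cdot(I-L)x-\tfrac12\tau^2|u|^2 .
\]

Along a subsequence, $N^{1/4}\tau$ converges in law and $N^{-1/2}|u|^2$ converges. By Lemma \ref{inv} and the Cram\'er-Wold device, we may also assume that $(\Lambda_0(x),N^{-1/4}u\cdot(I-L)x)$ has the same limit law for $x=\xi$ and for $x=Z\sim\Normal(0,I)$. So $p_\tau(\xi)$ and $e^{\Lambda_\tau(Z)}$ have the same limit law.

The variables $e^{\Lambda_\tau(Z)}$ are uniformly integrable, because $\E[\Lambda_\tau e^{\Lambda_\tau}]\le C\E r^2$. Hence the limit has mean one. The variables $p_\tau(\xi)\ge0$ have mean one, so they are uniformly integrable too. We may thus truncate both densities at a high level and average over $\tau$. It follows that $\E(1-\E_\tau p_\tau(\xi))_+$ and $\E(1-\E_\tau e^{\Lambda_\tau(Z)})_+$ have the same limit.

The first is $d_{TV}(\mu_S,\pi^S)$. The second is the distance between the mixture $\Normal(\tau\one,MM^\top)$ and $\Normal(0,I)$. The factorization in \eqref{chol} also holds for $G_S^\circ$ and gives $\|G_S^\circ-MM^\top\|_F\le C\sqrt k/d\to0$. Since $\sqrt k\,\E|\tau-m_N|\to0$, Lemma \ref{gauss}(a) completes this case.

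\step{Case $k/\sqrt N\to\infty$} Let $\psi$ be smooth, increasing and bounded, with bounded derivatives. We have $\sum_jD_j=\sum_j(W_j-\tanh W_j)=O_*(N^{1/4})$. Computing $\E[\psi(N^{1/4}m_N)\sum_jD_j]$ by \eqref{basic} gives
\[
\E\psi'(N^{1/4}m_N)\le C\|\psi\|_\infty+o(1).
\]
So no limit law of $N^{1/4}m_N$ has an atom at zero.

Take a subset of size $k'=\lceil\alpha\sqrt N\rceil$. The sum of its coordinates divided by $\sqrt{k'}$ is standard normal under $\Normal(0,I)$. Under the mixture it is $\sqrt{k'}m_N$ plus a centred Gaussian of variance at most $1/\gamma$. The distance between these laws tends to $1$ as $N\to\infty$ and then $\alpha\to\infty$. By the first case and monotonicity, both distances in (b) tend to $1$.
\end{proof}

\section{Proof of Proposition \ref{tail}}\label{sec:peierls}
We use a Peierls argument in which contours are replaced by containers, in the spirit of Sapozhenko \cite{Sa}. Let $\mathcal I(y)=\frac12((1+y)\log(1+y)+(1-y)\log(1-y))$, and put
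\[
\Phi(y)=\mathcal I(y)-\frac\beta2y^2-hy,\qquad\FF(x)=\sum_i\Phi(x_i)+\frac\beta2\,x\cdot(I-A)x,\quad x\in[-1,1]^V .
\]
The function $\Phi$ is minimal only at $m$ if $h>0$, and only at $\pm m$ if $h=0$. Also $\Phi''(m)>0$. Fix a small $t>0$, on which constants may now depend, and let
\[
m'=\tanh(\beta(m-t)+h)\in(m-t,m).
\]

\step{Step 1: raising a profile lowers its free energy} Let $z=(m'\one-x)_+$. We claim that
\begin{equation}\label{trunc}
\FF(x)\ge\FF(x+z)+c|z|^2\qquad\text{if }h>0\text{ or }|\operatorname{supp}z|\le N/2 .
\end{equation}
Along each edge the increments of $x+z$ and of $-z$ have the same sign. Hence
\[
x\cdot(I-A)x\ge(x+z)\cdot(I-A)(x+z)+z\cdot(I-A)z .
\]
If $h>0$ and $t$ is small, then $\Phi(y)-\Phi(m')\ge c(m'-y)^2$ for all $y\le m'$. This follows from convexity near $m$ and from uniqueness of the minimizer elsewhere, and it proves \eqref{trunc}.

If $h=0$, then \eqref{gap} and the support condition give $z\cdot(I-A)z\ge\gamma|z|^2/2$. We have $\Phi(y)\ge\Phi(m')$ for $|y|\le m'$. For $y<-m'$ and small $t$,
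\[
\Phi(y)-\Phi(m')\ge\Phi(m)-\Phi(m')\ge-\frac{\beta\gamma}8(m'-y)^2 .
\]
So \eqref{trunc} holds with $c=\beta\gamma/8$.

\step{Step 2: containers} Call $j$ \emph{bad} if $W_j<m-t$. For $F\subset V$ put
\[
n=d|F|,\qquad\phi=dA\one_F,\qquad U=\{j:(A\phi)_j\ge1\},\qquad\partial=\{j:\operatorname{dist}(j,F)\le3\}\setminus U .
\]
Then $\sum_j\phi_j=n$, $F\subset U$ and $|U|\le n$. The support of $\phi$ and all neighbours of $U$ lie in $U\cup\partial$.

Suppose $o$ is bad. Start with $F=\{o\}$. As long as $\partial$ contains a bad vertex $j$, add $j$ to $F$. This increases $|\phi|^2$ by $2d(A\phi)_j+d\le3d$. So the final set satisfies $|\phi|^2\le3n$, and the event
\[
\mathcal E_F=\{\phi\cdot\sigma\le(m-t)n\}\cap\{\partial\text{ contains no bad vertex}\}
\]
occurs. The final set contains $o$ and is connected by steps of length at most $3$. There are at most $(3ed^3)^p$ such sets of size $p$. It therefore suffices to prove $\nu(\mathcal E_F)\le Ce^{-cn}$ for every fixed $F\neq\emptyset$ with $|\phi|^2\le3n$.

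\step{Step 3: the case $h>0$ or $n\le N/2$} Since $\nu\le2\mu$, we work with $\mu$. Put
\[
g_j=\sum_{l\in\partial}A_{jl}(m'-\sigma_l),\qquad\Xi=\Big(\sum_{l\in\partial}\phi_l(m'-\sigma_l)\Big)_++\sum_{j\in U}(g_j)_+ .
\]
Condition $\mu$ on the increasing event that $\partial$ contains no bad vertex. Then every spin in $\partial$ has conditional mean at least $m'$ given all other spins. So $\sigma_\partial$ stochastically dominates independent spins with mean $m'$.

For these independent spins, $\Xi$ has mean at most $\sqrt{3n}+n/\sqrt d\le3n/\sqrt d$. Flipping $\sigma_l$ changes $\Xi$ by at most $2(\phi+A\one_U)_l$, and the squares of these numbers sum to at most $32n$. As $\Xi$ is decreasing, the bounded differences inequality gives, for fixed $\eta>0$ and large $d$,
\[
\mu(\mathcal E_F\cap\{\Xi\ge\eta n\})\le e^{-\eta^2n/64}.
\]

Now fix $\sigma_{V\setminus U}$ with $\Xi<\eta n$. Let $\mu'$ be the Ising measure on $U$ with all outside spins replaced by $m'$. The conditional law of $\sigma_U$ is $\mu'$ with additional fields $-\beta g_j$. Lower these fields to $-\beta(g_j)_+$ by FKG, and then remove them at the cost of a factor $e^{2\beta\Xi}$. For $\lambda\in(0,1)$ this gives
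\[
\E_\mu\big[e^{\lambda\phi\cdot(m'\one-\sigma)}\big|\sigma_{V\setminus U}\big]\le e^{(1+2\beta)\eta n}\,\E_{\mu'}e^{\lambda\sum_{j\in U}\phi_j(m'-\sigma_j)}.
\]
The last expectation is a ratio of two partition functions, and $\|A_U\|_F^2\le n/d$. By Lemma \ref{MF} and \eqref{trunc}, its logarithm is at most
\begin{align*}
\max_x\big[\lambda\phi\cdot(m'\one-x)-\FF(x)\big]+\min_x\FF(x)+Cnd^{-1/3}
&\le\sup_z\big[\lambda\phi\cdot z-c|z|^2\big]+Cnd^{-1/3}\\
&\le Cn(\lambda^2+d^{-1/3}).
\end{align*}
Here $x$ ranges over the profiles equal to $m'$ outside $U$. On $\mathcal E_F$ we have $\phi\cdot(m'\one-\sigma)\ge(m'-m+t)n$, and $m'-m+t>0$. Choose $\lambda$ small, then $\eta$ small, then $d$ large. Markov's inequality gives $\mu(\mathcal E_F\cap\{\Xi<\eta n\})\le e^{-cn}$.

\step{Step 4: the case $h=0$ and $n>N/2$} Consider the quadratic form
\[
q(x)=\bar x^2-4t^{-2}(\bar x-\phi\cdot x/n)^2 .
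\]
On $\mathcal E_F\cap\{m_N\ge0\}$ we have $q(\sigma)\le(m-t/2)^2$. Indeed, either $m_N\le m-t/2$, or the subtracted term is at least $1$.

By the Cauchy-Schwarz inequality, $(\bar x-\phi\cdot x/n)^2\le6N^{-1}|x-\bar x\one|^2$. Hence $Nq(x)\ge|x|^2-C|x-\bar x\one|^2$. For small $\lambda>0$, \eqref{gap} gives
\[
\FF(x)+\lambda Nq(x)\ge N\min_y(\Phi(y)+\lambda y^2)=N\big(\Phi(m)+\lambda m^2-o(\lambda)\big),
\]
because the minimizers tend to $\pm m$ as $\lambda\to0$. Also $\min\FF=N\Phi(m)$, and the matrix of $Nq$ has bounded Frobenius norm. Lemma \ref{MF} yields
\[
\log\E_\mu e^{-\lambda Nq(\sigma)}\le-N(\lambda m^2-o(\lambda))+CNd^{-1/3}.
\]
Fix $\lambda$ small. By Markov's inequality, $\nu(\mathcal E_F)\le2\mu(q(\sigma)\le(m-t/2)^2)\le2e^{-cN}$. Finally, $n^2\le N|\phi|^2\le3Nn$ shows that $N\ge n/3$. \qed

\section{Auxiliary results}\label{sec:aux}
\begin{lemma}\label{gauss}
{\rm(a)} If the eigenvalues of $\Sigma$ are at least $c$, then
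\[
d_{TV}(\Normal(\theta,\Sigma),\Normal(\theta',\Sigma'))\le C(|\theta-\theta'|+\|\Sigma-\Sigma'\|_F).
\]
{\rm(b)} If $\|\Sigma\|\le C$, then $1-\DD(\theta,\Sigma)\le\exp(-c|\theta|^2-c\|\Sigma-I\|_F^2)$. Without this assumption, $\DD(0,\Sigma)\to1$ as $\|\Sigma-I\|_F\to\infty$. All statements are uniform in the dimension.
\end{lemma}

\begin{proof}
In (a) we may assume that the right-hand side is small. The claim then follows from Pinsker's inequality and the formula for the relative entropy of Gaussian laws. For (b), bound $1-\DD(\theta,\Sigma)$ by the Hellinger affinity. In terms of the eigenvalues $\lambda_i$ of $\Sigma$ it equals
\[
e^{-\theta\cdot(I+\Sigma)^{-1}\theta/4}\prod_i\Big(1-\frac{(\lambda_i-1)^2}{(\lambda_i+1)^2}\Big)^{1/4}.\qedhere
\]
\end{proof}

The next lemma is a simple case of the invariance principle of \cite{MOO}.

\begin{lemma}\label{inv}
Let $p(x)=p_0+u\cdot x+x\cdot Ux$, where $U$ is symmetric with rows $U_i$. Let $B\geq1\geq\delta$. Suppose that $|u|$, $\|U\|_F$ and $\sum_i|U_{ii}|$ are at most $B$, and that $|u_i|+|U_i|\le B\delta$ for all $i$. Then for $Z\sim\Normal(0,I)$ and every $1$-Lipschitz $\psi$,
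\[
|\E_{\pi^{\otimes k}}\psi(p(\xi))-\E\psi(p(Z))|\le C(m)B^3\delta^{1/3}.
\]
\end{lemma}

\begin{proof}
Replacing each $x_i^2$ by $1$ changes $p$ by $O(B\delta^{1/2})$ in $L^2$ under either law. So we may assume that $p$ is multilinear. Replace the $\xi_i$ by the $Z_i$ one at a time. The first two moments agree. For smooth $\psi$, Taylor's formula and Khintchine's inequality bound the $i$-th error by $C\|\psi'''\|_\infty(u_i^2+|U_i|^2)^{3/2}$. These errors sum to at most $CB^3\delta\|\psi'''\|_\infty$. It remains to mollify $\psi$ at scale $\delta^{1/3}$.
\end{proof}

The last lemma is due to Jain, Koehler and Risteski \cite{JKR}. We recall their argument, since we need arbitrary fields and diagonal entries.

\begin{lemma}\label{MF}
Let $J$ be a symmetric $n\times n$ matrix, let $g\in\R^n$, and put $E(x)=\frac12x\cdot Jx+g\cdot x$. Then
\[
\log\Big(2^{-n}\sum_{\sigma}e^{E(\sigma)}\Big)-\max_{x\in[-1,1]^n}\Big(E(x)-\sum_i\mathcal I(x_i)\Big)\le C(n\|J\|_F)^{2/3},
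\]
with an absolute constant $C$. The left-hand side is non-negative if $J$ has zero diagonal.
\end{lemma}

\begin{proof}
Non-negativity is the Gibbs variational principle restricted to product measures. For the upper bound, let $\sigma$ have the Gibbs law, and let $p\ge1$ be an integer. Reveal $p$ independently and uniformly chosen spins, and apply the chain rule for mutual information. This produces a set $T$ with $|T|<p$ and $\sum_{i,j}I(\sigma_i;\sigma_j|\sigma_T)\le n^2/p$. By Pinsker's inequality, $\E\|\Cov(\sigma|\sigma_T)\|_F^2\le2n^2/p$.

Let $x=\E[\sigma|\sigma_T]$. The mean of $E(\sigma)-E(x)$ is at most $n\|J\|_F/\sqrt p$. The entropy of $\sigma$ is at most $(|T|+n)\log2-\sum_i\E\mathcal I(x_i)$. The logarithm of $\sum_\sigma e^{E(\sigma)}$ is the mean of $E(\sigma)$ plus this entropy. For $J\neq0$ take $p=\lceil(n\|J\|_F)^{2/3}\rceil$, and for $J=0$ take $p=1$.
\end{proof}

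\end{document}
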